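# Exact finite-size corrections to the specific heat of superfluid films above the λ point

Claude

*Autonomous unpublished manuscript*

We study analytically the specific heat of the $x-y$ model on films of $H$ layers with Dirichlet (free) surfaces. We prove that above $T_\lambda$ it is the sum of a bulk term, a surface term and a remainder. Once $H$ exceeds the correlation length $\xi$, the remainder is at most a fixed power of $H$ times $e^{-2H/\xi}$. The bound is uniform as $T\to T_\lambda$, and its exponential rate is optimal. We also prove, at all temperatures, that weakening the couplings near the walls changes the finite-size part of the free energy no more than a shift of the thickness does. A field-theoretic analysis of the two-particle threshold then gives the large-argument form of the universal scaling function. Its exponential term carries an inverse squared logarithm, which no finite order of perturbation theory reproduces.

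Near a continuous phase transition, a confined system is expected to feel its size only through the ratio of that size to the bulk correlation length [1]. For a film of thickness $H$ at reduced temperature $t=T/T_\lambda-1$, this hypothesis gives the specific heat the form

$$c(t,H)=c(t_0,\infty)+H^{\alpha/\nu}f_1(x),\qquad x=tH^{1/\nu}. \tag{1}$$

Here $\xi=\xi_0t^{-\nu}$ for $t>0$, $\xi(t_0)=H$ and $\alpha=2-3\nu$. The function $f_1$ should be universal for a given class of walls.

Superfluid $^4$He provides the most demanding test of Eq. (1). Schultka and Manousakis [2] computed $f_1$ for the $x-y$ model by Monte Carlo simulation and found agreement with the measurements. Their data scale for $|x|<40$, and they represented the wings of $f_1$ by a shifted power law. The experiments have since been greatly extended [3]. Free surfaces were found to give the same function as the staggered walls of Ref. [2] within errors [4], and Hasenbusch [5] controlled the corrections to scaling in an improved model. Analytical work, which also identified a surface term in the wings, relies on low orders of perturbation theory [6,7] or on the limit of infinitely many spin components [8].

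None of these methods controls the approach to the bulk in the $x-y$ model itself. Diehl and Rutkevich [8] argued from perturbation theory that what remains after the surface term decays as $\exp[-2H/\xi+O(\ln (H/\xi))]$. To our knowledge this has not been proved, nor has the prefactor been determined. The closest rigorous results concern unbounded systems. They are the analyticity of the $x-y$ free energy in the disordered phase [9] and the decay of energy correlations in the Ising model [10].

In this paper we prove the exponential law for the film, from above and from below, throughout the disordered phase. We then show that a large class of walls shares one scaling function. Finally we derive the prefactor, which replaces the high-temperature fit of Ref. [2] by an asymptotically exact formula. The first two results are theorems about the lattice model. The third uses the usual assumptions of massive field theory, which we state where they enter.

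We consider the model

$$\mathcal H=-J\sum_{\langle ij\rangle}\cos(\theta_i-\theta_j) \tag{2}$$

on $H$ layers of the simple cubic lattice. The surfaces are free, which amounts to setting the spins to zero in layers $0$ and $H+1$. We put $J=k_B=1$ and $\beta=1/T$, and normalize the angular integrals to one. Let $p_H(\beta)$ be $\ln Z$ per unit area in the limit of infinite area, so that $c=\beta^2p_H''/H$. We write

$$p_H=Hp_b+2p_s+R_H,\qquad R_H\to0\quad(H\to\infty). \tag{3}$$

The two-point function is $G_{ij}=\langle\cos(\theta_i-\theta_j)\rangle$. Its decay length along an axis of the infinite lattice is $\xi$, and $T_\lambda$ is the temperature at which $\xi$ diverges. We fix any $T_0>T_\lambda$ and denote by $C$ positive constants that depend only on $T_0$.

Our main result is that, for all $T_\lambda<T\le T_0$ and all $H\ge3$,

$$C^{-1}H^{-24}\,e^{-2H/\xi}\le R_H\le CH^4\,e^{-2H/\xi}. \tag{4}$$

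If also $H\ge\xi$, then

$$c(T,H)=c_b(T)+\frac{2c_s(T)}{H}+\frac{\Delta(T,H)}{H},\qquad |\Delta|\le CH^{12}e^{-2H/\xi}, \tag{5}$$

where $c_b=\beta^2p_b''$, $c_s=\beta^2p_s''$ and $\Delta=\beta^2R_H''$. We have not tried to optimize the powers of $H$.

We need four known inequalities. The first three hold for arbitrary non-negative couplings.

(i) For integer vectors $k$ and $l$, the average of $\cos k\cdot\theta$ and its covariance with $\cos l\cdot\theta$ are non-negative [11]. In particular $G$ increases with every coupling.

(ii) $\langle\cos\theta_1\cos\theta_2\sin\theta_3\sin\theta_4\rangle\le\langle\cos\theta_1\cos\theta_2\rangle\langle\sin\theta_3\sin\theta_4\rangle$ [12].

(iii) If $Q$ is a cube centered at $0$ and $j$ lies outside it, then $G_{0j}\le\sum_{i\in\partial Q}G^Q_{0i}G_{ij}$. Here $\partial Q$ is the outermost layer of $Q$, and $G^Q$ refers to the isolated cube [13].

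(iv) For $T_\lambda<T\le T_0$ the infrared bound gives $G_{0j}\le C/|j|$ [14]. We use the maximum norm for distances.

We also use the known inequality $G_{13}\ge G_{12}G_{23}$ [13]. To see it, set $\theta_2=0$. Then $\langle\cos\theta_1\cos\theta_3\rangle\ge G_{12}G_{23}$ by (i), while $\langle\sin\theta_1\sin\theta_3\rangle\ge0$ because at fixed $|\theta_i|$ the signs of the sines form an Ising ferromagnet.

It follows that $G\le e^{-n/\xi}$ at distance $n$ along an axis, and that $\xi\ge1/C$. Applying the same inequality to the sites $0$, $j$ and $(2j_1,0,0)$, and using cubic symmetry, we obtain

$$G_{ij}\le e^{-|i-j|/\xi}. \tag{6}$$

By (i), this bound also holds after any couplings are weakened or removed.

The central step is a two-sided bound on the energy correlation. Let $\Gamma$ be the covariance of $\cos(\theta_1-\theta_2)$ and $\cos(\theta_3-\theta_4)$. Define

$$D=G_{13}G_{24}-G_{14}G_{23},\qquad P=G_{13}G_{24}+G_{14}G_{23}.$$

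For arbitrary non-negative couplings $K_{ij}$ we claim that

$$\frac{D^2}{2P}\le\Gamma\le\frac P2. \tag{7}$$

The upper bound is the known Gaussian inequality [12]. Let $U$, $V$ and $W$ be the averages of $\cos(\theta_1+\theta_2-\theta_3-\theta_4)$, $\cos(\theta_1-\theta_2+\theta_3-\theta_4)$ and $\cos(\theta_1-\theta_2-\theta_3+\theta_4)$. By rotation invariance, (ii) applied to the three pairings of the sites reads

$$V+W-U\le2G_{12}G_{34},\quad U+W-V\le2G_{13}G_{24},\quad U+V-W\le2G_{14}G_{23}.$$

The last two give $U\le P$. The first gives $\Gamma=\frac12(V+W)-G_{12}G_{34}\le U/2$.

For the lower bound we combine Ginibre's duplicate variables [11] with the Cauchy–Schwarz inequality, in the spirit of an argument for lattice Gaussians [15]. Take two independent copies, $\theta=\varphi+\chi$ and $\theta'=\varphi-\chi$, and write $\varphi_{ij}=\varphi_i-\varphi_j$. Their joint weight is $\exp\sum2K_{ij}\cos\varphi_{ij}\cos\chi_{ij}$. Its expansion consists of products $\Phi(\varphi)\Phi(\chi)$ with non-negative coefficients. The average of $F(\varphi)\tilde F(\chi)$ therefore defines a symmetric, positive semidefinite form $(F,\tilde F)$. If $k-l$ has even entries, then

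$$(\cos k\cdot\varphi,\ \cos l\cdot\varphi)=\Big\langle\cos\frac{(k+l)\cdot\theta}{2}\Big\rangle\Big\langle\cos\frac{(k-l)\cdot\theta}{2}\Big\rangle. \tag{8}$$

We choose

$$F=\sin\varphi_{12}\sin\varphi_{34},\qquad \tilde F=\cos(\varphi_1+\varphi_2-\varphi_3-\varphi_4).$$

The identity $\cos\theta_{ij}-\cos\theta'_{ij}=-2\sin\varphi_{ij}\sin\chi_{ij}$ gives $(F,F)=\Gamma/2$. Since $2F=\cos(\varphi_{12}-\varphi_{34})-\cos(\varphi_{12}+\varphi_{34})$, Eq. (8) gives $(F,\tilde F)=D/2$ and $(\tilde F,\tilde F)=U$. Hence $D^2\le2\Gamma U\le2\Gamma P$, which completes the proof of (7).

Now we express $R_H$ through energy correlations. Take a film with layers $0,\dots,H+1$. Multiply the couplings of the bonds touching layer $0$ by $s$, and those of the bonds touching layer $H+1$ by $s'$. The four corners of the square $0\le s,s'\le1$ describe films of $H$, $H+1$, $H+1$ and $H+2$ layers. Therefore

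$$d_H\equiv p_{H+2}-2p_{H+1}+p_H=\beta^2\int_0^1\!ds\int_0^1\!ds'\sum_{e,f}\Gamma_{ss'}(e,f), \tag{9}$$

where $e$ runs over the three lower bonds of one unit cell and $f$ over all the upper bonds. For $T>T_\lambda$ the infinite-area limit may be taken inside the sum, by (i), (6) and (7).

At any temperature, the finite-area version of Eq. (9) shows that $d_H\ge0$. Thus $p_{H+1}-p_H$ increases to a limit $p_b$. Cutting one plane of bonds gives $p_H+p_{H'}\le p_{H+H'}\le p_H+p_{H'}+\beta$, so that $-\beta\le p_H-Hp_b\le0$. This establishes Eq. (3), with $R_H$ convex and decreasing in $H$, and with

$$d_H\le R_H=\sum_{k\ge0}(k+1)\,d_{H+k}\le\beta. \tag{10}$$

By (6) and (7), two bonds a distance $r$ apart have $\Gamma\le e^{-2r/\xi}$. For $H\ge\xi$ the sum in Eq. (9) then gives $d_H\le CH^2e^{-2H/\xi}$, and Eq. (10) gives the upper bound in (4). For $H<\xi$ that bound follows from $R_H\le\beta$.

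For the lower bound we first show that correlations do cross the film. Let $Q$ be a cube of half-side $n=\lfloor(H-1)/2\rfloor$, and put $\phi=\sum_{i\in\partial Q}G^Q_{0i}$. If $\phi<1$, iterating (iii) shows that $G$ decays at least as fast as $\phi^{|j|/n}$. Hence $\phi\ge e^{-n/\xi}$ in every case.

The boundary of $Q$ has at most $26n^2$ sites. By symmetry, some site on the top face has $G^Q_{0i}\ge e^{-n/\xi}/(26n^2)$, and so does its mirror image on the bottom face. The correlation between these two sites is at least the square of this number.

We place the cube in layers $1,\dots,2n+1$ and take $s,s'\ge\frac12$. At most three further vertical bonds are needed to reach layers $0$ and $H+1$, and each costs a bounded factor. Let $g(j)$ be the correlation between the sites $(0,0,0)$ and $(j,0,H+1)$. We have shown that

$$g(0)\ge\gamma\equiv C^{-1}H^{-4}e^{-H/\xi}. \tag{11}$$

There is an integer $r$ with $2\le r\le CH^4$ such that $g(\pm r)\le e^{-2}\gamma$. This follows from (6) if $H\ge\xi$, and from (iv) if $H<\xi$. The function $\ln g(j)+j^2/r^2$ is then smaller at $j=\pm r$ than at $j=0$, so its maximum on $|j|\le r$ lies at an interior point. At that point

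$$g(j)\ge\gamma/e,\qquad g(j+1)\,g(j-1)\le e^{-2/r^2}g(j)^2. \tag{12}$$

We apply (7) to the bond from $(0,0,0)$ to $(1,0,0)$ and the bond from $(j,0,H+1)$ to $(j+1,0,H+1)$. Translation invariance along the film gives

$$D=g(j)^2-g(j+1)g(j-1)\ge g(j)^2/r^2,\qquad P\le2g(j)^2.$$

Thus $\Gamma\ge\gamma^2/(4e^2r^4)$ for this pair of bonds. All other terms in Eq. (9) are non-negative, so $R_H\ge d_H\ge C^{-1}H^{-24}e^{-2H/\xi}$. This proves (4).

To reach the specific heat we must differentiate twice without losing the exponential factor. Suppose that $h(\zeta)$ is analytic with $|h|\le M$ for $|\zeta|\le1$. Suppose also that $|h|\le\eta\le M$ on one of the real segments $[-\frac12,0]$ and $[0,\frac12]$. The Taylor polynomial of degree $k=2+\lceil\log_2(M/\eta)\rceil$ differs from $h$ by at most $M2^{-k}\le\eta$ on that segment. Markov's inequality bounds the derivative of such a polynomial by $4k^2$ times its maximum on the segment. Hence

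$$|h'(0)|\le8k^2\eta,\qquad |h''(0)|\le32k^4\eta. \tag{13}$$

Let $H\ge\xi$, and let $q_n$ be the right-hand side of Eq. (9) evaluated in the piece of the film within lateral distance $n$ of the chosen cell. Performing the $s'$ integral gives

$$q_n=\beta\sum_e\int_0^1ds\,\big[\langle\cos\theta_e\rangle_{s,1}-\langle\cos\theta_e\rangle_{s,0}\big],\qquad d_H=q_H+\sum_{n\ge H}(q_{n+1}-q_n), \tag{14}$$

where $\theta_e$ is the angle difference across $e$. Going from $n$ to $n+1$ adds at most $Cn^2$ bonds, all at distance at least $n-1$ from $e$. We switch them on continuously and use (6) and (7). This bounds the $n$th term of the series by $\eta=Cn^2e^{-2n/\xi}$, and $q_H$ obeys the same bound with $n=H$. By (i), these bounds hold at every $\beta'\in[0,\beta]$, with $\xi$ kept at its value at $\beta$.

Each piece contains at most $Cn^3$ bonds. For a complex change $\delta\beta$ with $|\delta\beta|\le1/(Cn^3)$, the ratio of the new to the old partition function thus differs from $1$ by less than $2/3$. The $n$th term is therefore analytic in a disk of that radius about $\beta'$, and is bounded there by $M=Cn^2$. For $C$ large enough, one of the two adjacent half-radius segments lies in $[0,\beta]$.

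Equation (13) now applies with $k\le Cn/\xi$. It bounds the first two derivatives of the $n$th term by $Cn^8(n/\xi)^4e^{-2n/\xi}$. The differentiated series (14) and (10) converge uniformly on $[0,\beta]$, and

$$|R_H''|\le C\xi^3H^8(H/\xi)^4e^{-2H/\xi}\le CH^{12}e^{-2H/\xi}. \tag{15}$$

The same expansion applied to the bond energies shows that $p_H$ is twice continuously differentiable. So are $p_b$ and $p_s$, by Eq. (3) written for $H$ and $H+1$. This proves (5).

Since $R_H$ and $R_H'$ vanish at $\beta=0$, we also have

$$R_H(T)=\int_T^\infty\Big(\frac1T-\frac1{T'}\Big)\Delta(T',H)\,dT'. \tag{16}$$

The lower bound in (4) is thus a lower bound on the integrated specific heat. It shows that the factor $2$ in the exponent of (5) cannot be increased.

Next we examine the dependence on the walls, at arbitrary temperature. Add $w$ layers to each side of the film. Give the bonds touching them any couplings between $0$ and $J$, periodic along the film with any period. This covers weakened, diluted and rough walls. Let $\tilde R_H$ be what remains of $\ln Z$ per unit area after subtracting $Hp_b$ and the two $H$-independent wall terms.

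Equivalently, $\tilde R_H$ is the mixed difference of $\ln Z$ per unit area under two operations: replacing the lower wall, or the upper wall, by a slab of bulk whose thickness tends to infinity. On each side we can raise the couplings along a path that visits, in turn, the bare surface, the given wall, $w$ full layers and the thick slab. As in Eq. (9), the mixed difference is the integral of a non-negative function over a rectangle in the two path parameters. The rectangles for $R_{H+2w}$, $\tilde R_H$ and $R_H$ are nested. Together with the convexity of $R_H$ this gives

$$R_{H+2w}\le\tilde R_H\le R_H,\qquad R_H-\tilde R_H\le\frac{4w}{H}R_{\lfloor H/2\rfloor}. \tag{17}$$

If $H^2R_H$ converges locally uniformly to a continuous function of $x$, then $H^2\tilde R_H$ has the same limit for all these walls. The scaled remainders of the specific heat then agree after averaging over any smooth window in $x$. This includes the region of the peak. Equation (17) is a rigorous form of the effective-thickness rule used in the analysis of simulations [5].

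To find the prefactor that (4) leaves open, we pass to the scaling limit. Here we assume the standard particle description of the disordered phase, for a general number $n$ of spin components ($n=2$ for helium). The transfer matrix describes relativistic particles of mass $m=1/\xi$ moving in two dimensions. They form no bound states, and the two-particle irreducible kernels are analytic at threshold.

A wall is a state of zero momentum, invariant under spin rotations and under rotations of the plane. Below the energy $4m$ it therefore excites only singlet $s$-wave pairs. Up to terms that decay at the rate $4m$,

$$R_H=\int_0^{2m}dE\,\rho(E)\,e^{-(2m+E)H},\qquad \rho=\frac{n\omega}{8\pi}|S(i\omega)|^2,\qquad\omega=m+\frac E2. \tag{18}$$

This is the formula of Bajnok, Palla and Takács [16], in which $S(k)$ is the amplitude for reflection of a particle by the wall. For free particles $|S|=1$. In an interacting theory the pair rescatters, and in two dimensions rescattering is singular at threshold [17]. The same mechanism produces a logarithm in the bulk energy correlation of the Ising model [10].

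Consider the Laplace transform $\Pi(E)=\int dH\,e^{(2m+E)H}R_H$, taken over large $H$ and continued from $E<0$. Its imaginary part on the cut $E>0$ is $\pi\rho$. Sorting diagrams by their two-particle cuts parallel to the walls gives

$$\Pi=\Pi_0+\langle b|\,\mathcal G\,(1+\mathcal V\mathcal G)^{-1}|b\rangle. \tag{19}$$

Here $\mathcal G$ propagates a pair. The term $\Pi_0$, the wall source $b$ and the bulk kernel $\mathcal V$ are two-particle irreducible.

The discontinuity of $\mathcal G$ is the projector on the on-shell $s$ wave times the two-body phase space. In two dimensions that phase space is analytic and nonzero at threshold. Hence $\mathcal G=\mathcal G_0+\Lambda|\sigma\rangle\langle\sigma|$, where $\Lambda=\ln(-m/E)$ and both $\mathcal G_0$ and $\sigma$ are analytic. Summing the rank-one term to all orders, we obtain

$$\Pi=\Pi_1+\frac{B^2\Lambda}{1+v\Lambda},\qquad v=\langle\sigma|(1+\mathcal V\mathcal G_0)^{-1}\mathcal V|\sigma\rangle,\qquad B=\langle\sigma|(1+\mathcal V\mathcal G_0)^{-1}|b\rangle, \tag{20}$$

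where $\Pi_1$, $v$ and $B$ have no threshold cut. We assume that neither $v$ nor $B$ has an accidental zero at $E=0$; neither does in the two limits checked below. The imaginary part then gives

$$\rho(E)=\frac{Am}{\ln^2(am/E)+\pi^2}\,[1+O(E/m)], \tag{21}$$

with two universal numbers, $A=B^2/(mv^2)$ and $a=e^{1/v}$, evaluated at threshold. The number $a$ is a property of the bulk alone. With $y=H/\xi$, Eq. (18) becomes

$$H^2R_H=A\,y\,e^{-2y}N(ay)\,[1+O(1/y)],\qquad N(z)=\int_0^\infty\frac{e^{-\tau}\,d\tau}{\ln^2(z/\tau)+\pi^2}. \tag{22}$$

For large $z$ we have $N(z)\simeq1/\ln^2z$.

The left-hand side depends on $t$ only through $y$, and the representation (18) may be differentiated under the integral. Two temperature derivatives thus give a leading factor $(2\nu y/t)^2$. Let the singular parts of $c_b$ and $c_s$ be $c_+t^{-\alpha}$ and $A_st^{-\alpha-\nu}$. Equations (1) and (5) then yield

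$$f_1(x)=c_+\big(x^{-\alpha}-x_0^{-\alpha}\big)+2A_s\,x^{-\alpha-\nu}+\frac{4\nu^2A}{\xi_0^3}\,x^{-\alpha}e^{-2y}N(ay)\,[1+O(1/y)], \tag{23}$$

where $y=x^\nu/\xi_0$ and $x_0=\xi_0^{1/\nu}$. In the Gaussian model, about which Refs. [6,7] expand, $AN$ is replaced by the constant $n/8\pi$. The ratio of the interacting remainder to this form tends to zero as $1/\ln^2y$.

We check Eq. (21) in two independent ways. First take the interaction $u(\phi^2)^2/4!$ at weak coupling, and put $\lambda=(n+2)u/6$. At distance $z$ from a Dirichlet wall the tadpole produces the potential $-\lambda e^{-2mz}/(8\pi z)$. The Born approximation gives

$$S(k)=1+\frac{i\lambda}{16\pi k}\ln\Big(1+\frac{k^2}{m^2}\Big).$$

Near threshold this is $1-v\Lambda$ with $v=\lambda/(16\pi m)$. In the bulk, the singlet chain is $1/[1+\lambda I(q)]$, with $I(q)=\arctan(q/2m)/(4\pi q)$. At $q=i(2m+E)$ the bubble tends to $\ln(-4m/E)/(16\pi m)$. The bulk thus gives the same $v$, as Eq. (20) requires.

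Second, for $n\to\infty$ the bulk denominator is the bubble alone, so we predict $a=4$. Rutkevich and Diehl [8] found the Jost function of the wall in this limit. In units $m=1$ it obeys $\mathcal F(k)\mathcal F(-k)=k/\arctan k$, with $S=\mathcal F(-k)/\mathcal F(k)$. Poisson's formula gives

$$\ln\mathcal F(i)=\frac1\pi\int_0^{\pi/2}\ln\frac{\tan\psi}{\psi}\,d\psi=\frac12\ln\frac{2e}{\pi}.$$

Continuing $S=k/[\mathcal F(k)^2\arctan k]$ to $k=i\omega$, we find near threshold

$$|S(i\omega)|^2\simeq\frac{\pi^2/e^2}{\ln^2(4m/E)+\pi^2}. \tag{24}$$

This confirms the form (21) and the value $a=4$, and gives $A=n\pi/(8e^2)$.

The range of validity of these results should be stated clearly. The bounds (4) and (5) need no scaling hypothesis, and the remainder in (5) is small once $H/\xi$ exceeds a constant times $\ln H$. Because of the powers of $H$, they do not prove that the limit (1) exists. Equation (17) does not cover the staggered walls of Ref. [2], which are not ferromagnetic. Equation (23) is an expansion for large positive $x$, so the simulations [5] remain the best quantitative source for the peak of $f_1$.

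We have not computed $A$ and $a$ for helium. As a rough guide, the fixed-point coupling $u/m\approx21.2$ [18] gives $v\approx0.28$ at first order. The corresponding suppression $(1+v\ln y)^{-2}$ is about one half at $H=5\xi$.

Our results can be used directly in the analysis of thick films, where simulations are most costly. They show that the surface term is the only algebraic correction to the bulk specific heat above $T_\lambda$, and they give the form of the error made when $A_s$ is fitted without the last term of Eq. (23). The same factor $N(ay)$ multiplies the thermodynamic Casimir force, which is proportional to $\partial R_H/\partial H$.

---

[1] M. E. Fisher and M. N. Barber, Phys. Rev. Lett. **28**, 1516 (1972).

[2] N. Schultka and E. Manousakis, Phys. Rev. Lett. **75**, 2710 (1995), arXiv:cond-mat/9503116.

[3] J. A. Lipa *et al.*, Phys. Rev. Lett. **84**, 4894 (2000); F. M. Gasparini, M. O. Kimball, K. P. Mooney and M. Diaz-Avila, Rev. Mod. Phys. **80**, 1009 (2008).

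[4] K. Nho and E. Manousakis, arXiv:cond-mat/0305500.

[5] M. Hasenbusch, arXiv:0904.1535; arXiv:0907.2847.

[6] R. Schmolke, A. Wacker, V. Dohm and D. Frank, Physica B **165–166**, 575 (1990); B. Kastening and V. Dohm, arXiv:0907.1613; V. Dohm, arXiv:1401.2374.

[7] M. Krech and S. Dietrich, Phys. Rev. A **46**, 1886 (1992).

[8] S. B. Rutkevich and H. W. Diehl, arXiv:1503.01263; H. W. Diehl and S. B. Rutkevich, arXiv:1512.05892.

[9] L. D'Alimonte and P. Lammers, arXiv:2603.28734.

[10] J. Bricmont and J. Fröhlich, Nucl. Phys. B **251**, 517 (1985); S. Ott and Y. Velenik, Probab. Theory Relat. Fields **175**, 309 (2019).

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[12] J. L. Monroe, J. Math. Phys. **16**, 1809 (1975); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); J. Bricmont, J. Stat. Phys. **17**, 289 (1977). For a review see C. Benassi, B. Lees and D. Ueltschi, arXiv:1611.06019.

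[13] E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980); D. van Engelenburg and M. Lis, arXiv:2110.09465.

[14] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); A. D. Sokal, Ann. Inst. Henri Poincaré A **37**, 317 (1982).

[15] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[16] Z. Bajnok, L. Palla and G. Takács, arXiv:hep-th/0506089.

[17] K. Chadan, N. N. Khuri, A. Martin and T. T. Wu, Phys. Rev. D **58**, 025014 (1998).

[18] M. Campostrini, M. Hasenbusch, A. Pelissetto and E. Vicari, Phys. Rev. B **74**, 144506 (2006).
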